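\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\spec}{spec}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Hs}{\mathfrak H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\sP}{\mathsf P}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\begin{document}

\title[Fermions in magnetic fields of arbitrary strength]{Mean-field limit of fermionic systems in homogeneous magnetic fields of arbitrary strength}
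\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the ground state of $N$ fermions in $\R^3$ with a mean-field interaction and a homogeneous magnetic field. Fournais and Madsen derived Thomas--Fermi type limits when the field is weak enough for the effective Planck constant $\hbar$ to vanish as $N\to\infty$. We remove this restriction. If $\hbar$ has a positive limit, the energy and the states converge to those of a density matrix theory. If $\hbar\to\infty$, we find the leading term of the energy. We also lower the integrability exponent of the interaction from $5/2$ to the optimal value $3/2$. The main tools are a Lieb--Thirring inequality for pair potentials and a de Finetti theorem that respects the Pauli principle and does not use a phase space.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns $N$ spin-$\frac12$ fermions in $\R^3$, subject to an external potential $V$, a pair potential $w$ and a constant magnetic field $(0,0,b)$. The field may grow with $N$ at any rate.

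\subsection{The quantum mechanical model}
We write $x=(u,z)\in\R^2\times\R$ and $A(x)=\frac12(-u_2,u_1,0)$. The one-particle space is $\Hs=L^2(X)$, where $X=\R^3\times\{\pm1\}$ has points $\xi=(x,s)$. Integrals over $X$ include the sum over the spin $s$. The Pauli operator is
\[
T=\big(\boldsymbol\sigma\cdot(-i\hbar\nabla+bA)\big)^2=T^\perp-\hbar^2\partial_z^2 .
\]
Here $T^\perp$ acts on $(u,s)$ and has the Landau levels $\hbar b(2j+1+s)$, $j\ge0$. Each level has $B/2\pi$ states per unit area, where $B=b/\hbar$. The Hamiltonian is
\begin{equation}
H_{N,\beta}=\sum_{j=1}^N\big(T_j+V(x_j)\big)+\frac1N\sum_{j<k}w(x_j-x_k)
\end{equation}
on $\bigwedge^N\Hs$. As in \cite{FM}, a parameter $\beta>0$ fixes $\hbar$ and $b$ through
\begin{equation}\label{scaling}
\hbar^3N=(1+\beta)^{3/5},\qquad \hbar b=k_\beta:=\beta(1+\beta)^{-2/5},
\end{equation}
so that $B/N=\hbar\beta/(1+\beta)$. The ground state energy $E(N,\beta)$ is the infimum of $\av{\Psi,H_{N,\beta}\Psi}$ over the normalized $\Psi$ in which $T$, $V_+$ and $w_+$ have finite expectation. We use $t_\pm=\max(\pm t,0)$.

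Every sequence $(\beta_N)$ has a subsequence in one of five regimes:
\begin{itemize}
\item[(I)] $\beta_N\to\beta=0$;
\item[(II)] $\beta_N\to\beta\in(0,\infty)$;
\item[(III)] $\beta_N\to\beta=\infty$ and $\hbar\to0$;
\item[(IV)] $\hbar\to h\in(0,\infty)$, that is, $\beta_N\sim h^5N^{5/3}$;
\item[(V)] $\hbar\to\infty$.
\end{itemize}
These are the five regions found by Lieb, Solovej and Yngvason for atoms \cite{LSY1,LSY2}. They treat all five for Coulomb potentials; see also \cite{HS}. For general potentials, Fournais and Madsen \cite[Theorems 1.5 and 1.6]{FM}, building on \cite{FLS}, prove convergence of the energy and of the states in (I)--(III). They assume that $V\in L^{5/2}_{\rm loc}$ is confining and that $w\in L^{5/2}+L^\infty_\eps$. (A function lies in $L^p+L^\infty_\eps$ if it is the sum of an $L^p$ function and an arbitrarily small bounded function.) Their method needs $\hbar\to0$, and they leave open whether de Finetti techniques can reach (IV) and (V). Later work on related problems \cite{Per,Car1,Car2,Gam} stays in semi-classical regimes.

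\subsection{The limit theories}
Our basic assumptions are
\begin{gather}
V\in L^1_{\rm loc}(\R^3),\qquad V_-\in L^{5/2}(\R^3)+L^\infty(\R^3),\label{HV}\\
w\in L^1_{\rm loc}(\R^3)\text{ is even},\qquad \lim_{t\to\infty}t^{3/2}\,|\{w_->t\}|=0.\label{Hw}
\end{gather}
The last condition holds if $w_-\in L^{3/2}+L^\infty$. We call $V$ \emph{confining} if $V(x)\to\infty$ as $|x|\to\infty$. For a density $\rho$ on $X$ or on $\R^3$ we put
\[
\cU(\rho)=\int V\rho+\frac12\iint w(x-x')\rho(\xi)\rho(\xi')\,d\xi\,d\xi'.
\]

\begin{de}[Thomas--Fermi theories]
For $\nu\ge0$ and $0<\beta<\infty$ define the pressure
\[
P_\beta(\nu,s)=\frac1{3\pi^2}\frac{\beta}{1+\beta}\sum_{j\ge0}\big(\nu-k_\beta(2j+1+s)\big)_+^{3/2}.
\]
Put also $P_0(\nu,s)=\nu^{5/2}/(15\pi^2)$, $P_\infty(\nu,-1)=\nu^{3/2}/(3\pi^2)$ and $P_\infty(\nu,1)=0$. In (I)--(III), a \emph{configuration} $\omega$ is a density $0\le\rho_\omega\in L^1(X)$. Its kinetic energy is
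\[
\cT(\omega)=\int_X\tau_\beta(\rho_\omega(\xi),s)\,d\xi,\qquad \tau_\beta(t,s)=\sup_{\nu\ge0}\big(t\nu-P_\beta(\nu,s)\big).
\]
\end{de}

\begin{de}[Density matrix theory, after \cite{LSY1}]
In (IV), a \emph{configuration} is a measurable family $\omega=\Gamma=(\Gamma_u)_{u\in\R^2}$ of operators on $L^2(\R)$ with
\[
0\le\Gamma_u\le \frac h{2\pi},\qquad \int\tr\Gamma_u\,du<\infty .
\]
Its density is given by $\rho_\Gamma(u,z,-1)=\Gamma_u(z,z)$ and $\rho_\Gamma(u,z,1)=0$. Its kinetic energy is
\[
\cT(\Gamma)=h^2\int_{\R^2}\tr(-\partial_z^2\Gamma_u)\,du .
\]
\end{de}

In all four regimes the configurations form a convex set on which $\cT$ is convex. The \emph{mass} of $\omega$ is $\int\rho_\omega$. Let $\cS$ be the set of configurations of mass one with $\cT(\omega)+\int V_+\rho_\omega<\infty$, and let
\[
\cE(\omega)=\cT(\omega)+\cU(\rho_\omega),\qquad E^\star=\inf_{\cS}\cE .
\]
In (I)--(IV) we denote $E^\star$ by $E^{\rm TF}$, $E^{\rm MTF}(\beta)$, $E^{\rm STF}$ and $E^{\rm DM}(h)$, respectively. The first three are the energies of \cite{FM}, written with spin-resolved densities.

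\subsection{Main results}

\begin{theo}[Convergence of energy]\label{thm:energy}
Assume \eqref{HV} and \eqref{Hw}, and let $V$ be confining. Then
\[
\lim_{N\to\infty}\frac{E(N,\beta_N)}N=
\begin{cases}
E^{\rm TF}&\text{in {\rm(I)}},\\
E^{\rm MTF}(\beta)&\text{in {\rm(II)}},\\
E^{\rm STF}&\text{in {\rm(III)}},\\
E^{\rm DM}(h)&\text{in {\rm(IV)}},\\
+\infty&\text{in {\rm(V)}}.
\end{cases}
\]
\end{theo}

An \emph{observable} is a real function $O\in C_0(X)$, and we set $\omega(O)=\int O\rho_\omega$. In (IV) we also admit continuous maps $u\mapsto O(u)$ that vanish at infinity and take values in the self-adjoint compact operators on $L^2(\R)$. These act by $(O\psi)(u,\cdot,s)=O(u)\psi(u,\cdot,s)$, and we set $\Gamma(O)=\int\tr(O(u)\Gamma_u)\,du$. We give $\cS$ the weakest topology for which all maps $\omega\mapsto\omega(O)$ are continuous. Finally, $\varrho^{(k)}_\Psi$ is the marginal of the probability density $|\Psi|^2$ on $X^k$.

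\begin{theo}[Convergence of states]\label{thm:states}
Make the assumptions of Theorem \ref{thm:energy}, in one of the regimes {\rm(I)--(IV)}. Let $\Psi_N\in\bigwedge^N\Hs$ be normalized with $\av{\Psi_N,H_{N,\beta_N}\Psi_N}=E(N,\beta_N)+o(N)$. Then there are a subsequence and a Borel probability measure $\mathscr P$ on the set of minimizers of $\cE$ in $\cS$ such that, for every $k\ge1$,
\begin{equation}\label{conv1}
\varrho^{(k)}_{\Psi_N}\rightharpoonup\int\rho_\omega^{\otimes k}\,d\mathscr P(\omega)\quad\text{weakly in }L^1(X^k),
\end{equation}
and also weakly in $L^{5/3}(X)$ if $k=1$. Moreover, for all observables $O_1,\dots,O_k$,
\begin{equation}\label{conv2}
\av{\Psi_N,(O_1\otimes\dots\otimes O_k\otimes1)\Psi_N}\longrightarrow\int\prod_{i=1}^k\omega(O_i)\,d\mathscr P(\omega).
\end{equation}
\end{theo}

In (IV), the limit \eqref{conv2} retains the quantum state along the field. The next theorem gives the rate of divergence in (V).

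\begin{theo}[Hyperstrong fields]\label{thm:hyper}
Make the assumptions of Theorem \ref{thm:energy} in regime {\rm(V)}, and suppose that \eqref{Hw} also holds for $-w$.
\begin{enumerate}
\item $E(N,\beta_N)$ is asymptotic to the sum of the $N$ lowest eigenvalues of $T+V$.
\item Suppose that $V-V_0\in L^{5/2}+L^\infty$, where $V_0\ge1$ is continuous and confining, and $\log V_0$ is uniformly continuous in $u$, uniformly in $z$. Then
\[
\frac{E(N,\beta_N)}N\sim E^{\rm DM}(\hbar)\sim\lambda(\hbar):=\inf_{u\in\R^2}\inf\spec\big(-\hbar^2\partial_z^2+V_0(u,\cdot)\big).
\]
\item Part {\rm(2)} fails without a regularity assumption. For every sequence in {\rm(V)} there is a $V$ with $|x|^2\le V\le3|x|^2$ such that, for $w=0$,
\[
\limsup_{N\to\infty}\frac{E(N,\beta_N)}{N E^{\rm DM}(\hbar)}\ge\sqrt2 .
\]
\end{enumerate}
\end{theo}

The energy can also be computed without confinement. In that case the interaction survives in (V).

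\begin{theo}[Decaying potentials]\label{thm:decay}
Let $w$ be even.
\begin{enumerate}
\item If $V\in L^{5/2}+L^\infty_\eps$ and $w\in L^{3/2}+L^\infty_\eps$, then $E(N,\beta_N)/N\to E^\star$ in {\rm(I)--(IV)}.
\item Let $V,w\in C_0(\R^2_u;L^1(\R_z))$, and put $\bar V=\int V\,dz$ and $\bar w=\int w\,dz$. In {\rm(V)}, $\hbar^2E(N,\beta_N)/N$ converges to the infimum of
\[
\int|\partial_z\psi|^2+\int\bar V(u)|\psi(u,0)|^2du+\frac12\int\bar w(u-u')|\psi(u,z)|^2|\psi(u',z)|^2\,du\,du'\,dz
\]
over the normalized $\psi\in L^2(\R^3)$ with $\partial_z\psi\in L^2(\R^3)$.
\end{enumerate}
\end{theo}

The functional in (2) is the short-range counterpart of the hyperstrong functional of \cite{LSY1}, which corresponds formally to $\bar V=-1$ and $\bar w=1$. For decaying potentials we do not treat long-range tails in (V), nor the convergence of states.

\begin{rem}[Sharpness]
Let $w=-f(|x|)$ with $f\ge0$ non-increasing. Then the limit in \eqref{Hw} vanishes if and only if $r^2f(r)\to0$ as $r\to0$. Suppose that this fails, and consider (I) or (II). The uniform density on a small ball of diameter $r$, centred at a Lebesgue point of $V$, has energy at most $Cr^{-2}-\kappa f(r)/2$ for the interaction $\kappa w$. Hence $E^\star=-\infty$ for large $\kappa$, and the trial states of Section \ref{sec:upper} give $E(N,\beta_N)/N\to-\infty$. For such $w$, condition \eqref{Hw} is therefore necessary and sufficient for a finite limit at all positive coupling constants.

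If $w=-|x|^{-a}$ near $0$ with $2<a<3$, scaling gives $E(N,\beta)=-\infty$ for all $N\ge2$ and all $\beta$. So the exponent $3/2$ cannot be lowered in any regime. Similarly, let $w=0$ and $V=-|x|^{-6/5}$ near $0$. Densities equal to $\eps|x|^{-9/5}$ on $\delta<|x|<1$, with $\eps$ small and $\delta\to0$, give $E^{\rm TF}=-\infty$. So the exponent $5/2$ in \eqref{HV} cannot be lowered either.
\end{rem}

\subsubsection*{Organization of the paper}
Section \ref{sec:prelim} contains the Lieb--Thirring inequality for pair potentials and some facts on the limit functionals. Trial states are built in Section \ref{sec:upper}. In Section \ref{sec:measures} we prove a de Finetti theorem and construct the measure $\mathscr P$. Section \ref{sec:lower} completes the proofs of Theorems \ref{thm:energy} and \ref{thm:states} in (I)--(IV). Regime (V) is treated in Section \ref{sec:hyper}, and decaying potentials in Section \ref{sec:decay}.

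\section{Preliminary observations}\label{sec:prelim}

A \emph{density matrix} is a trace class operator $0\le\gamma\le1$ on $\Hs$, and $\rho_\gamma$ is its density on $X$. A normalized $\Psi\in\bigwedge^N\Hs$ has a one-particle density matrix $\gamma_\Psi$ of trace $N$. We write $\av{\cdot}=\av{\Psi,\cdot\,\Psi}$, so that $\av{T_1}=\tr(T\gamma_\Psi)/N$.

\subsection{Lieb--Thirring bounds}
Let $T^s$ be the restriction of $T$ to spin $s$, and let $P_\beta'=\partial_\nu P_\beta$. Summing over the Landau levels and using \eqref{scaling}, we get
\begin{equation}\label{diag}
\one(T^s\le\nu)(x,x)=NP_\beta'(\nu,s),\qquad (T^s-\nu)_-(x,x)=NP_\beta(\nu,s).
\end{equation}
At most $1+\nu/(2k_\beta)$ levels contribute, and $\beta/(1+\beta)\le\min(1,k_\beta)$. Hence $\sum_sP'_\beta(\nu,s)\le\nu^{1/2}+\nu^{3/2}$, also for $\beta=0$ and $\beta=\infty$. In particular,
\begin{equation}\label{dos}
\sum_s\one(1+T^s<L)(x,x)\le NL^{3/2}\qquad(L\ge1).
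\end{equation}

\begin{lem}\label{lem:LT}
There is a universal constant $C$ such that, for density matrices of trace at most $N$ and configurations of mass at most one,
\[
\int(\rho_\gamma/N)^{5/3}\le C\big(1+\tr(T\gamma)/N\big),\qquad \int\rho_\omega^{5/3}\le C\big(1+\cT(\omega)\big).
\]
\end{lem}

\begin{proof}
The magnetic Lieb--Thirring inequality \cite[Theorem 2.1]{LSY2} states that for $U\ge0$,
\[
\tr(T-U)_-\le C\int\big(b\hbar^{-2}U^{3/2}+\hbar^{-3}U^{5/2}\big).
\]
By \eqref{scaling} the right side is at most $CN\int(U^{3/2}+U^{5/2})$. Let $\rho$ be the spin sum of $\rho_\gamma/N$. Taking $U=\eps\min(\rho,M)^{2/3}$ with $\eps$ small, and then $M\to\infty$, gives the first bound.

In (I)--(III) we have $P_\beta\le\nu^{3/2}+\nu^{5/2}$, and the choice $\nu=t^{2/3}/4$ gives $\tau_\beta(t,s)\ge t^{5/3}/8-t$. In (IV) we use the one-dimensional Lieb--Thirring inequality \cite{LT}, namely $\int\Gamma_u(z,z)^3dz\le C\|\Gamma_u\|^2\tr(-\partial_z^2\Gamma_u)$. It gives $\int\rho_\Gamma^3\le C\cT(\Gamma)$.
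\end{proof}

The next inequality is what allows us to reach the exponent $3/2$. We write $\|f\|_{3/2,\infty}=\sup_{t>0}t\,|\{|f|>t\}|^{2/3}$.

\begin{theo}[Pair potentials]\label{thm:pair}
There is a universal constant $C$ such that for all $N\ge2$, all $\beta\ge0$, all measurable $f$ on $\R^3$ and all normalized $\Psi\in\bigwedge^N\Hs$,
\[
\av{|f|(x_1-x_2)}\le C\|f\|_{3/2,\infty}\av{1+T_1}.
\]
\end{theo}

For $b=0$, scaling turns this into
\[
\sum_{j<k}|f|(x_j-x_k)\le CN^{1/3}\|f\|_{3/2,\infty}\sum_j(-\Delta_j).
\]
The case $f=|x|^{-2}$ is due to Frank, Hoffmann-Ostenhof, Laptev and Solovej \cite{FHLS}, who also find the sharp asymptotic constant. Our proof decomposes the state by energy, in the spirit of Rumin's one-body argument \cite{Rum}.

\begin{proof}
Let $\sP_k=\one(1+T<4^k)$, so that $\sP_0=0$, and let $\mathsf Q_k=\sP_k-\sP_{k-1}$. Put $a_k=\|(\mathsf Q_k)_1\Psi\|$. Then $\sum_k4^ka_k^2\le4\av{1+T_1}$. Telescoping $\sP_k\otimes\sP_k$ gives
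\[
\Psi=\sum_{k\ge1}\big((\mathsf Q_k)_1(\sP_k)_2+(\sP_{k-1})_1(\mathsf Q_k)_2\big)\Psi .
\]
For $S\subset\R^3$ let $\chi_S=\one_S(x_1-x_2)$. For fixed $\xi_1$, the function $(\mathsf Q_k)_1\Psi$ is antisymmetric in the other $N-1$ variables. The Pauli principle and \eqref{dos} therefore give
\[
\|\chi_S(\sP_k)_2(\mathsf Q_k)_1\Psi\|^2\le\frac{a_k^2}{N-1}\sup_{x_1}\tr\big(\sP_k\one_{x_1-S}\sP_k\big)\le2\cdot8^k|S|\,a_k^2 .
\]
The left side is also at most $a_k^2$. Both bounds hold for the second term of the decomposition as well, with the two particles exchanged.

Assume $\|f\|_{3/2,\infty}=1$, and let $S_l=\{4^l<|f|\le4^{l+1}\}$ for $l\in\mathbb Z$. Then $|S_l|\le8^{-l}$, and so
\[
2^l\|\chi_{S_l}\Psi\|\le C\sum_k2^la_k\min\big(1,8^{(k-l)/2}\big)\le C\sum_k2^{-|k-l|/2}\,2^ka_k .
\]
Young's inequality on $\mathbb Z$ now yields
\[
\av{|f|(x_1-x_2)}\le4\sum_l4^l\|\chi_{S_l}\Psi\|^2\le C\sum_k4^ka_k^2.\qedhere
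\]
\end{proof}

\begin{cor}\label{cor:rel}
Let $\delta=\|U\|_{5/2}+\|f\|_{3/2,\infty}$. For normalized $\Psi\in\bigwedge^N\Hs$ and for $\omega$ of mass one,
\begin{gather*}
\av{|U|(x_1)+|f|(x_1-x_2)}\le C\delta\av{1+T_1},\\
\int|U|\rho_\omega+\iint|f|(x-x')\,\rho_\omega\otimes\rho_\omega\le C\delta\big(1+\cT(\omega)\big).
\end{gather*}
Under \eqref{HV} and \eqref{Hw} we have
\begin{equation}\label{tails}
\delta_M:=\|(V_--M)_+\|_{5/2}+\|(w_--M)_+\|_{3/2,\infty}\to0\qquad(M\to\infty).
\end{equation}
Thus $V_-$ and $w_-$ contribute at most $\eps\av{T_1}+C_\eps$ to the energy per particle, and at most $\eps\cT+C_\eps$ to $\cE$. The constant $C_\eps$ does not depend on $N$, $\beta$ or $h$.
\end{cor}

\begin{proof}
Use H\"older's inequality, Lemma \ref{lem:LT} and Theorem \ref{thm:pair}. For the double integral, the weak Young inequality gives the bound $C\|f\|_{3/2,\infty}\|\rho_\omega\|_{3/2}^2$, and $\|\rho_\omega\|_{3/2}^2\le\int\rho_\omega^{5/3}$ by interpolation. For \eqref{tails}, note that $\|(w_--M)_+\|_{3/2,\infty}\le\sup_{t\ge M}t\,|\{w_->t\}|^{2/3}$.
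\end{proof}

\subsection{The limit functionals}
The energy $E^\star$ is finite. It is bounded below by Corollary \ref{cor:rel}, and any element of $\cS$ with bounded, compactly supported density has finite energy. In (I)--(III), monotone convergence gives
\begin{equation}\label{dual}
\cT(\omega)=\sup_\nu\int_X\big(\nu\rho_\omega-P_\beta(\nu,s)\big),
\end{equation}
where $\nu\ge0$ runs over the bounded, compactly supported functions on $X$.

\begin{lem}[Truncation]\label{lem:trunc}
Assume \eqref{HV} and \eqref{Hw}. Then $E^\star$ is the infimum of $\cE$ over the $\omega\in\cS$ whose density is bounded and compactly supported.
\end{lem}

\begin{proof}
Let $\omega\in\cS$ have finite energy and density $\rho$. Then $V\rho$ and $w\,\rho\otimes\rho$ are integrable. We first find configurations $\omega_n$ with bounded, compactly supported densities $\rho_n\le\rho$ such that $\rho_n\to\rho$ a.e.\ and $\limsup\cT(\omega_n)\le\cT(\omega)$.

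In (I)--(III) take $\rho_n=\min(\rho,n)\one_{|x|\le n}$. In (IV) take $\Gamma^n_u=\one_{K_n}(u)\chi_n\Gamma_u\chi_n$, where
\[
K_n=\{|u|\le n:\tr((1-\partial_z^2)\Gamma_u)\le n\}
\]
and $\chi_n=\chi(z/n)$. Here $\chi\in C_c^\infty(\R)$ satisfies $0\le\chi\le1$ and equals one near $0$. The bound $\|f\|_\infty\le\|f\|_{H^1(\R)}$ gives $\rho_n\le n$.

It remains to restore the mass. Fix $n_0$ with $\rho_{n_0}\ne0$ and put $c=2/\int\rho_{n_0}$. We claim that there is a configuration $\omega_*$ with density $c\rho_{n_0}$ and finite kinetic energy. This is clear in (I)--(III). In (IV) let
\[
\Gamma^*_u=\frac c{2R}\int_{-R}^Re^{ipz}\,\Gamma^{n_0}_u\,e^{-ipz}\,dp .
\]
Plancherel's theorem gives $\Gamma_u^*\le\pi cn_0/R$, which is at most $h/2\pi$ for large $R$.

Now choose $\theta_n\to0$ so that $(1-\theta_n)\omega_n+\theta_n\omega_*$ has mass one. Its density is at most $(1+c)\rho$ and converges a.e.\ to $\rho$. Dominated convergence handles $\cU$, and convexity handles $\cT$.
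\end{proof}

\begin{lem}[Compactness]\label{lem:compact}
\leavevmode
\begin{enumerate}
\item Let $0\le\Gamma^n_u\le\kappa_n$ with $\kappa_n\to h/2\pi$, and let $\int\tr(-\partial_z^2\Gamma^n_u)\,du$ be bounded. Suppose that $\rho_{\Gamma^n}$ converges narrowly to a probability measure. Then there is a configuration $\Gamma$ of mass one such that, along a subsequence, $\Gamma^n(O)\to\Gamma(O)$ for all observables and $\cT(\Gamma)\le\liminf h^2\int\tr(-\partial_z^2\Gamma^n_u)\,du$.
\item If $V$ is confining, the sets $\cS_L=\{\omega\in\cS:\cT(\omega)+\int V_+\rho_\omega\le L\}$ are compact, and $\cT$ is lower semicontinuous on each of them.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $\int\tr(\Gamma_u^n)^2du\le\kappa_n\int\rho_{\Gamma^n}$, a subsequence has a weak limit $\Gamma$ in $L^2(\R^2;\mathfrak S_2)$, where $\mathfrak S_2$ is the Hilbert--Schmidt class. The bounds $0\le\Gamma_u\le h/2\pi$ pass to the limit. The mass and the kinetic energy are weakly lower semicontinuous, because they are suprema of the continuous functionals $\int_{|u|\le R}\sum_{i\le R}\av{e_i,\Gamma_ue_i}\,du$ and $h^2\int_{|u|\le R}\sum_{i\le R}\av{e_i',\Gamma_ue_i'}\,du$. Here the $e_i$ are the Hermite functions. Operator-valued observables are uniform limits of elements of $L^2(\R^2;\mathfrak S_2)$, so their expectations converge.

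Let $f\in C_c(\R^3)$ and $\mathsf Q=\one(-\partial_z^2\le R^2)$. Then $u\mapsto f(u,\cdot)\mathsf Q$ lies in $L^2(\R^2;\mathfrak S_2)$. By the Cauchy--Schwarz inequality and the kinetic energy bound,
\[
\Big|\int\tr\big(f(u,\cdot)(1-\mathsf Q)\Gamma^n_u\big)\,du\Big|\le C\|f\|_\infty/R,
\]
and the same holds for $\Gamma$. Hence $\int f\rho_{\Gamma^n}\to\int f\rho_\Gamma$. In particular $\Gamma$ has mass one.

(2) The topology of $\cS$ is metrizable, because the observables form a separable set. The densities of a sequence in $\cS_L$ are tight and bounded in $L^{5/3}$. A subsequence therefore converges narrowly and weakly in $L^{5/3}$, and $\int V_+\rho$ is lower semicontinuous along it. We conclude by \eqref{dual} in (I)--(III), and by part (1) in (IV).
\end{proof}

\section{Upper energy bounds}\label{sec:upper}

\begin{prop}\label{prop:upper}
Under \eqref{HV} and \eqref{Hw}, we have $\limsup E(N,\beta_N)/N\le E^\star$ in {\rm(I)--(IV)}.
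\end{prop}

In (IV) and (V) we use truncated coherent states of the lowest Landau level. The truncation is needed because $V_+$ and $w_+$ may grow arbitrarily fast.

\begin{lem}\label{lem:quant}
Let $r>0$ and $Br^2\ge1$. There is a normalized $\phi\in C_c^\infty(\R^2)$, supported in $|u|\le r$ and with $|\phi|^2\to\delta_0$ as $B\to\infty$, that has the following property. For every family $0\le\Gamma_u\le B/(2\pi N)$ of mass one there is a density matrix $\gamma$ of trace $N$ with $\rho_\gamma=N|\phi|^2*\rho_\Gamma$ (convolution in $u$) and
\[
\tr(-\partial_z^2\gamma)=N\int\tr(-\partial_z^2\Gamma_u)\,du,\qquad \tr(T^\perp\gamma)\le CN\hbar^2r^{-2}e^{-Br^2/8}.
\]
\end{lem}

\begin{proof}
We work with spin $-1$. The Gaussian $\varphi=\sqrt{B/2\pi}\,e^{-B|u|^2/4}$ satisfies $T^\perp\varphi=0$. Let $\phi=\chi\varphi/\|\chi\varphi\|$, where $\chi$ is a smooth cutoff supported in $|u|\le r$, equal to one for $|u|\le r/2$, with $|\nabla\chi|\le C/r$. The IMS formula gives
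\[
\av{\phi,T^\perp\phi}=\frac{\hbar^2\|\varphi\nabla\chi\|^2}{\|\chi\varphi\|^2}\le C\hbar^2r^{-2}e^{-Br^2/8}.
\]
The magnetic translations $(t_vf)(u)=e^{-iB(v_1u_2-v_2u_1)/2}f(u-v)$ commute with $T^\perp$. Define
\[
\gamma=N\int\proj{t_v\phi}\otimes\Gamma_v\,dv .
\]
Only the bound $\gamma\le1$ needs an argument. Let $\Pi_j$ be the projection onto the $j$th Landau level. For normalized $f$ in that level, $\frac B{2\pi}\int\proj{t_vf}\,dv=\Pi_j$ by \cite[Lemma 4.2]{FM}. So for any $\psi\in L^2(\R^2)$, the norm of $v\mapsto\av{t_v\phi,\psi}$ in $L^2(\frac B{2\pi}dv)$ is at most $\sum_j\|\Pi_j\phi\|\|\Pi_j\psi\|\le\|\psi\|$. Thus $\frac B{2\pi}\int\proj{t_v\phi}\,dv\le1$, and hence $\gamma\le1$.
\end{proof}

In (I)--(III) we use the coherent states of \cite{LSY2}. For an even, real $g\in C_c^\infty(\R^3)$ with $\int g^2=1$, put $g_y=g(\cdot-y)$. The IMS formula reads
\begin{equation}\label{IMS}
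g_yTg_y=\tfrac12(g_y^2T+Tg_y^2)+\hbar^2|\nabla g_y|^2 .
\end{equation}
We also note that $P_{\beta_N}\to P_\beta$ locally uniformly in $\nu$. For $\beta=0$ this is the convergence of a Riemann sum.

\begin{lem}\label{lem:trial}
In {\rm(I)--(IV)}, let $\omega\in\cS$ have a bounded, compactly supported density $\rho$. Then there are density matrices $\gamma_N$ of trace $N$ with $\tr(T\gamma_N)/N\to\cT(\omega)$. The densities $\rho_{\gamma_N}/N$ are uniformly bounded, are supported in a fixed compact set, and converge to $\rho$ in $L^1$.
\end{lem}

\begin{proof}
In (IV) let $\alpha=B/(hN)$, which tends to one. Apply Lemma \ref{lem:quant} with $r=1$ to the family $\alpha\Gamma_{\sqrt\alpha u}$.

In (I)--(III) let $g=\hbar^{-3/4}g_0(\cdot/\sqrt\hbar)$ for a fixed $g_0$. Let $\nu(y,s)\ge0$ be the smallest solution of $P'_{\beta_N}(\nu,s)=\rho(y,s)$, and put
\[
\gamma_N=\int g_y\Big(\bigoplus_s\one\big(T^s\le\nu(y,s)\big)\Big)g_y\,dy .
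\]
Then $0\le\gamma_N\le1$. By \eqref{diag} and \eqref{IMS}, we have $\rho_{\gamma_N}=Ng^2*\rho$ and
\[
\tr(T\gamma_N)/N=\int_X\tau_{\beta_N}(\rho,s)+\hbar\|\nabla g_0\|_2^2 .
\]
If $(\beta,s)\ne(\infty,1)$, then $P_\beta(\cdot,s)$ is superlinear. By convexity, for bounded $t$ and large $N$ the supremum defining $\tau_{\beta_N}(t,s)$ may then be restricted to a fixed compact interval. Hence $\tau_{\beta_N}\to\tau_\beta$ uniformly on bounded sets. If $\beta=\infty$, then $\rho(\cdot,1)=0$ because $\cT(\omega)<\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Take $\omega$ and $\gamma_N$ as in Lemma \ref{lem:trial}. We use Lieb's variational principle \cite{Lieb}, as is done in \cite{Per,Gam}. It provides a mixed fermionic $N$-particle state with one-particle density matrix $\gamma_N$, whose two-particle density matrix, of trace $N(N-1)$, is at most $(1-\mathrm{Ex})\gamma_N\otimes\gamma_N$. Here $\mathrm{Ex}$ exchanges the two particles.

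The pair density of this state thus satisfies $0\le\rho^{(2)}\le\rho_{\gamma_N}\otimes\rho_{\gamma_N}$, and the difference of the last two functions has integral $N$. So $\rho^{(2)}/N^2$ is uniformly bounded, is supported in a fixed compact set, and converges to $\rho\otimes\rho$ in $L^1$. Since $V$ and $w$ are locally integrable, the energy per particle converges to $\cE(\omega)$. Lemma \ref{lem:trunc} finishes the proof.
\end{proof}

\section{Limiting measures}\label{sec:measures}

\subsection{A de Finetti theorem with the Pauli principle}
We measure a small fraction of the particles and condition on the outcome. The remaining particles are still fermions, so their one-particle density matrix obeys the Pauli principle exactly. Conditioning on measurements is a known route to quantum de Finetti theorems \cite{BH,Rou}. Dividing the particles into groups goes back to L\'evy-Leblond \cite{LL} and is used in \cite{LY,FLS}.

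\begin{lem}\label{lem:dF}
Let $\Psi\in\bigwedge^N\Hs$ be normalized. Let $r,m\ge1$ be integers with $rm\le N/2$, and put $N'=N-rm$. For $n=1,\dots,r$, let $\mathcal Q_n$ be a countable family of mutually orthogonal projections on $\Hs$ with sum $1$. Call an operator \emph{adapted} if it equals $\sum_{q\in\mathcal Q_n}c_qq$ for some $n$, with $c_q\in\mathbb C$ and $|c_q|\le1$.

Then there are countably many weights $p_y>0$ with sum one, and density matrices $\gamma_y$ of trace $N'$, such that
\begin{equation}\label{bary}
\sum_yp_y\,\gamma_y/N'=\gamma_\Psi/N
\end{equation}
and, for all $k\le N$ and all adapted $O_1,\dots,O_k$,
\begin{equation}\label{dF}
\Big|\av{O_1\otimes\dots\otimes O_k\otimes1}-\sum_yp_y\prod_{i=1}^k\frac{\tr(O_i\gamma_y)}{N'}\Big|\le\frac{3k^2}{\sqrt m}.
\end{equation}
\end{lem}

\begin{proof}
Divide the particles into groups $I_1,\dots,I_r$ of size $m$ and a group $J$ of size $N'$. An outcome $y$ assigns an element of $\mathcal Q_n$ to each particle in $I_n$, for every $n$. Let $\sP_y$ be the product of these projections, and let $p_y=\|\sP_y\Psi\|^2$. If $p_y>0$, put $\Psi_y=p_y^{-1/2}\sP_y\Psi$, and let $\gamma_y/N'$ be the reduced state of a particle of $J$ in $\Psi_y$. Since $\Psi_y$ is antisymmetric in $J$, we have $0\le\gamma_y\le1$. The identity $\sum_y\sP_y=1$ gives \eqref{bary}.

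Let $O$ be adapted to $\mathcal Q_n$. Write $O^I$ for the average of the copies of $O$ acting on the particles in $I$. Then $O^{I_n}\Psi_y=a_O(y)\Psi_y$ for a number with $|a_O(y)|\le1$, while $\av{\Psi_y,O^J\Psi_y}=\tr(O\gamma_y)/N'$. Both $O^{I_n}$ and $O^J$ commute with every $\sP_y$. Using this, and then the permutation symmetry of $\Psi$, we get
\begin{align*}
\sum_yp_y\Big|a_O(y)-\frac{\tr(O\gamma_y)}{N'}\Big|^2&\le\|(O^{I_n}-O^J)\Psi\|^2\\
&=\Big(\frac1m+\frac1{N'}\Big)\av{O^*O\otimes1-O^*\otimes O}\le\frac4m .
\end{align*}
Replacing each factor $\tr(O_i\gamma_y)/N'$ in \eqref{dF} by $a_{O_i}(y)$ thus costs at most $2k/\sqrt m$.

If $O_i$ is adapted to $\mathcal Q_{n_i}$, then $\sum_yp_y\prod_ia_{O_i}(y)=\av{\prod_iO_i^{I_{n_i}}}$. The right side is an average over $k$-tuples of particles. Tuples without repetition contribute $\av{O_1\otimes\dots\otimes O_k\otimes1}$, and the others make up a fraction at most $\binom k2/m$. This costs at most a further $k^2/m$.
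\end{proof}

\subsection{One-body lower bounds}
The two estimates in the next lemma are versions of arguments from \cite{LSY2} and \cite{LSY1}, respectively.

\begin{lem}\label{lem:onebody}
Let $\gamma$ be a density matrix of trace at most $N$, and let $t=\tr(T\gamma)/N$.
\begin{enumerate}
\item For $g$ as in \eqref{IMS} and $\nu$ as in \eqref{dual},
\[
t+\hbar^2\|\nabla g\|_2^2\ge\int_X\Big(\nu\,\frac{g^2*\rho_\gamma}N-P_{\beta_N}(\nu,s)\Big).
\]
\item There is a family $0\le\Gamma_u\le B/(2\pi N)$ with $\hbar^2\int\tr(-\partial_z^2\Gamma_u)\,du\le t$ such that, for observables $O$ of either kind,
\[
\big|\Gamma(O)-\tr(O\gamma)/N\big|\le\|O\|\sqrt{2t/(\hbar b)}.
\]
In particular $\|\rho_\Gamma-\rho_\gamma/N\|_1\le\sqrt{2t/(\hbar b)}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\gamma^s$ be the diagonal spin blocks of $\gamma$. Since $0\le\gamma^s\le1$, \eqref{diag} gives
\[
\tr\big((T^s-\nu(y,s))g_y\gamma^sg_y\big)\ge-\tr\big(g_y(T^s-\nu(y,s))_-g_y\big)=-NP_{\beta_N}(\nu(y,s),s).
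\]
Sum over $s$, integrate over $y$, and use \eqref{IMS}.

(2) Let $\Pi$ be the projection onto $\ker T^\perp$, which is the lowest Landau level with spin $-1$. Its transverse kernel is continuous, with diagonal $B/2\pi$. Hence $J_u\psi=(\Pi\psi)(u,\cdot,-1)$ defines an operator from $\Hs$ to $L^2(\R)$ with $\|J_u\|^2=B/2\pi$. Put $\Gamma_u=J_u\gamma J_u^*/N$. Then $\Gamma(O)=\tr(O\Pi\gamma\Pi)/N$. The kinetic energy bound holds because $\Pi$ commutes with $\partial_z^2$. Finally, $T\ge2\hbar b(1-\Pi)$, so the trace norm of $\gamma-\Pi\gamma\Pi$ is at most
\[
2\big(\tr\gamma\cdot\tr((1-\Pi)\gamma)\big)^{1/2}\le N\sqrt{2t/(\hbar b)}.\qedhere
\]
\end{proof}

For the rest of this section we are in one of the regimes (I)--(IV), and $V$ is confining.

\begin{lem}\label{lem:liminf}
Let $\gamma_N$ be density matrices with $N\ge\tr\gamma_N=N-o(N)$ and $\tr((T+V_+)\gamma_N)\le CN$. Then there is an $\omega\in\cS$ such that, along a subsequence, $\tr(O\gamma_N)/N\to\omega(O)$ for all observables and $\cT(\omega)\le\liminf\tr(T\gamma_N)/N$.
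\end{lem}

\begin{proof}
The densities $\rho_{\gamma_N}/N$ are tight and bounded in $L^{5/3}$. A subsequence converges narrowly and weakly in $L^{5/3}$ to a probability density $\rho$ with $\int V_+\rho<\infty$.

In (I)--(III), apply Lemma \ref{lem:onebody}(1) with $g=\hbar^{-3/4}g_0(\cdot/\sqrt\hbar)$. Since $g^2*\nu\to\nu$ in $L^{5/2}$, we get
\[
\liminf\tr(T\gamma_N)/N\ge\int_X\big(\nu\rho-P_\beta(\nu,s)\big).
\]
Now use \eqref{dual}. In (IV) we have $\hbar b\to\infty$ and $B/N\to h$, so the claim follows from Lemma \ref{lem:onebody}(2) and Lemma \ref{lem:compact}(1).
\end{proof}

\subsection{Construction of the measure}

\begin{prop}\label{prop:measure}
Let $\Psi_N\in\bigwedge^N\Hs$ be normalized with $\av{T_1+V_+(x_1)}\le C$. Then there are a subsequence and a Borel probability measure $\mathscr P$ on $\cS$ for which the convergence statements of Theorem \ref{thm:states} hold and
\begin{equation}\label{kin}
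\int\cT(\omega)\,d\mathscr P(\omega)\le\liminf\av{T_1}.
\end{equation}
\end{prop}

\begin{proof}
Let $(O_n)$ be dense among the observables of norm at most one. The map $\omega\mapsto(\omega(O_n))_n$ identifies $\cS$ with a subspace of $[-1,1]^{\mathbb N}$. By Lemma \ref{lem:compact}(2), this subspace is $\sigma$-compact and $\cT$ is a Borel function on it.

Apply Lemma \ref{lem:dF} with $r=m=\lfloor N^{1/3}\rfloor$. For $\mathcal Q_n$ take the spectral projections of $O_n$ associated with a partition into intervals of length $1/m$. For $n\le r$, the operator $O_n$ is then within $1/m$ of an adapted operator. Let $\mu_N$ be the probability measure on the compact metrizable space $[-1,1]^{\mathbb N}\times[0,\infty]^2$ that gives weight $p_y$ to the point
\[
(a,t,v)=\frac1{N'}\Big(\big(\tr(O_n\gamma_y)\big)_n,\ \tr(T\gamma_y),\ \tr(V_+\gamma_y)\Big).
\]
Along a subsequence, $\mu_N$ converges weakly to some $\mu$. By \eqref{bary} and lower semicontinuity,
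\[
\int t\,d\mu\le\liminf\av{T_1},\qquad\int v\,d\mu\le C .
\]
Each point of the support of $\mu$ is a limit of atoms of the $\mu_N$. If $t$ and $v$ are finite at this point, we apply Lemma \ref{lem:liminf} to the corresponding density matrices. It shows that $a$ is an element $\omega\in\cS$ with $\cT(\omega)\le t$. So the $a$-marginal $\mathscr P$ of $\mu$ is carried by $\cS$ and satisfies \eqref{kin}. The estimate \eqref{dF} gives \eqref{conv2} for the $O_n$, and by density for all observables.

In particular, $\varrho^{(k)}_{\Psi_N}$ converges vaguely to the right side of \eqref{conv1}. The limit is a probability measure, so the convergence is narrow. By the Dunford--Pettis theorem, \eqref{conv1} will follow from uniform integrability.

Let $\sP=\one(1+T<L)$ and $\Phi=(\sP^{\otimes k}\otimes1)\Psi_N$. Then $\|\Psi_N-\Phi\|^2\le Ck/L$. Put $e_\xi=\sP(\cdot,\xi)$, and let $a(e)$ be the fermionic annihilation operator, which has norm $\|e\|$. By \eqref{dos}, for $N\ge2k$ the marginal of $|\Phi|^2$ on $X^k$ is
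\[
\frac{(N-k)!}{N!}\,\|a(e_{\xi_k})\cdots a(e_{\xi_1})\Psi_N\|^2\le(2L^{3/2})^k .
\]
Thus $\int_S\varrho^{(k)}_{\Psi_N}\le2(2L^{3/2})^k|S|+2Ck/L$ for all $S\subset X^k$ and all $L\ge1$. This proves uniform integrability. The weak convergence in $L^{5/3}$ follows from Lemma \ref{lem:LT}.
\end{proof}

\section{Lower energy bounds}\label{sec:lower}

\begin{proof}[Proof of Theorems \ref{thm:energy} and \ref{thm:states} in {\rm(I)--(IV)}]
Let $\Psi_N$ be approximate ground states, along an arbitrary subsequence. Proposition \ref{prop:upper} and Corollary \ref{cor:rel} give $\av{T_1+V_+(x_1)}\le C$. We pass to the further subsequence and the measure $\mathscr P$ of Proposition \ref{prop:measure}.

Let $V^M$ and $w^M$ be the truncations of $V$ and $w$ to $[-M,M]$, and let $\cU^M$ be the corresponding potential energy. By Corollary \ref{cor:rel},
\[
\frac{\av{H_{N,\beta_N}}}N\ge\av{T_1}+\int V^M\varrho^{(1)}_{\Psi_N}+\frac{N-1}{2N}\iint w^M(x-x')\,\varrho^{(2)}_{\Psi_N}-C\delta_M .
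\]
Using \eqref{conv1} and \eqref{kin}, we obtain
\[
\liminf\frac{E(N,\beta_N)}N\ge\int\big(\cT(\omega)+\cU^M(\rho_\omega)\big)\,d\mathscr P(\omega)-C\delta_M .
\]
Let $M\to\infty$. The positive and negative parts of the potential terms converge monotonically. The negative parts are $\mathscr P$-integrable by Corollary \ref{cor:rel} and \eqref{kin}. With \eqref{tails} and Proposition \ref{prop:upper}, this gives
\[
E^\star\ge\limsup\frac{E(N,\beta_N)}N\ge\liminf\frac{E(N,\beta_N)}N\ge\int\cE\,d\mathscr P\ge E^\star .
\]
The initial subsequence was arbitrary, so $E(N,\beta_N)/N\to E^\star$. The function $\cE$ is Borel, since $\omega\mapsto\rho_\omega$ is narrowly continuous. Equality in the last step shows that $\mathscr P$ is carried by its minimizers.
\end{proof}

\section{Hyperstrong fields}\label{sec:hyper}

In regime (V) we have $B/N\sim\hbar\to\infty$. So for each fixed $r$, the transverse energy per particle in Lemma \ref{lem:quant} is smaller than every power of $1/\hbar$.

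\begin{proof}[Proof of Theorem \ref{thm:energy} in {\rm(V)}]
Let $\psi\in\Hs$ be normalized with $\av{\psi,(-\hbar^2\partial_z^2+V_+)\psi}\le K$. The inequality $\|f\|_\infty^2\le\|f\|_2\|f'\|_2$ on $\R$ gives
\[
1=\int_{|z|\le R}|\psi|^2+\int_{|z|>R}|\psi|^2\le\frac{2R\sqrt K}{\hbar}+\frac K{\inf_{|x|>R}V_+}.
\]
For fixed $K$ this is impossible if we take first $R$ and then $\hbar$ large. Therefore $F_N:=\inf_\Psi\av{T_1+V_+(x_1)}\to\infty$. Corollary \ref{cor:rel} gives $E(N,\beta_N)/N\ge F_N/2-C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyper}]
(1) Corollary \ref{cor:rel} now applies to $V_-$ and to $|w|$. For every $\eps>0$ it gives
\[
(1-\eps)F_N-C_\eps\le E(N,\beta_N)/N\le(1+\eps)F_N+C_\eps .
\]
The same bounds hold for $w=0$, and $F_N\to\infty$.

(2) First let $V=V_0$ and $w=0$. Both $E(N,\beta_N)/N$ and $E^{\rm DM}(\hbar)$ are at least $\lambda(\hbar)$, because $T^\perp\ge0$. The argument used for $F_N$ shows that $\lambda(\hbar)\to\infty$.

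For the upper bound, fix $r>0$ and let
\[
c(r)=\sup\{V_0(u',z)/V_0(u,z):|u-u'|\le2r,\ z\in\R\}.
\]
By assumption $c(r)\to1$ as $r\to0$. Choose $u_0$ and a normalized $\psi\in C_c^\infty(\R)$ with $\int\hbar^2|\psi'|^2+V_0(u_0,\cdot)|\psi|^2\le\lambda(\hbar)+1$. Put
\[
\Gamma_u=(\pi r^2)^{-1}\one_{|u-u_0|\le r}\proj{\psi}.
\]
For large $N$ this family is admissible both for $E^{\rm DM}(\hbar)$ and in Lemma \ref{lem:quant}. Hence both energies are at most $c(r)(\lambda(\hbar)+1)+o(1)$. Now let $r\to0$.

In general, $V-V_0$ and $w$ contribute at most $\eps$ times the kinetic energy plus $C_\eps$ in either problem, by Corollary \ref{cor:rel}. As in (1), they do not affect the leading term.

(3) Choose a subsequence $N_n$ whose Planck constants satisfy $\hbar_1\ge4$ and $\hbar_{n+1}>\hbar_n^4$. The sets $J_n=\{z:\hbar_n^{1/4}\le|z|\le\hbar_n\}$ are then disjoint. Let $\vartheta(t)=\operatorname{sgn}\sin t$ and
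\[
V(x)=|x|^2\Big(2+\sum_n\one_{J_n}(z)\,\vartheta(q_nu_1)\Big),
\]
with frequencies $q_n>0$ to be chosen.

The set $D_n=\{|u|\le1:\vartheta(q_nu_1)=-1\}$ has area $\pi/2$. For $u\in D_n$ we have $V\le3+z^2+2z^2\one_{\R\setminus J_n}$. Let $\psi$ be the ground state of $-\hbar_n^2\partial_z^2+z^2$, a Gaussian of width $\sqrt{\hbar_n}$. The family $\Gamma_u=\frac2\pi\one_{D_n}(u)\proj{\psi}$ gives
\[
E^{\rm DM}(\hbar_n)\le\hbar_n(1+o(1)),
\]
whatever the frequencies are.

On the other hand, $V\ge W_n+z^2\one_{J_n}\vartheta(q_nu_1)$ with $W_n=|u|^2+z^2(1+\one_{J_n})$. For fixed $n$, the operator $T+W_n$ has compact resolvent. The oscillating term is bounded and tends to zero weak-$*$ as $q_n\to\infty$. We can thus choose $q_n$ so that this term lowers the bottom of the spectrum by at most one. After the scaling $z=\sqrt{\hbar_n}\,\zeta$ we get
\[
\frac{E(N_n,\beta_{N_n})}{N_n}\ge\hbar_n\inf\spec\Big(-\partial_\zeta^2+\zeta^2\big(1+\one_{\hbar_n^{-1/4}\le|\zeta|\le\hbar_n^{1/2}}\big)\Big)-1 .
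\]
These potentials increase to $2\zeta^2$, so the lowest eigenvalue tends to $\sqrt2$.
\end{proof}

\section{Decaying potentials}\label{sec:decay}

Without confinement we have no compactness. We use instead a consequence of Lemma \ref{lem:dF} that is uniform in the state.

\begin{lem}\label{lem:hartree}
Let $w\in C_c^\infty(\R^3)$, and let $K$ be self-adjoint and bounded below on $\Hs$. For $N\ge4$ and every normalized $\Psi\in\bigwedge^N\Hs$ there is a density matrix $\gamma$ of trace $N'=N-\lfloor\sqrt N\rfloor$ such that, with $\rho=\rho_\gamma/N'$,
\[
\frac{\tr(K\gamma)}{N'}+\frac12\iint w(x-x')\,\rho\otimes\rho\le\av{K_1}+\frac{N-1}{2N}\av{w(x_1-x_2)}+C_wN^{-1/4}.
\]
\end{lem}

\begin{proof}
Use Lemma \ref{lem:dF} with $r=1$ and $m=\lfloor\sqrt N\rfloor$. Let $\mathcal Q_1$ consist of the indicator functions of a tiling by cubes of side $1/m$. Then $e^{\pm ip\cdot x}$ is within $2|p|/m$ of an adapted operator. Write $w(x-x')=\int\hat w(p)e^{ip\cdot x}e^{-ip\cdot x'}dp$, where $(1+|p|)\hat w$ is integrable. By \eqref{bary} and \eqref{dF}, the inequality holds on average over the $\gamma_y$. Hence it holds for one of them.
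\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decay}(1)]
The upper bound is Proposition \ref{prop:upper}. We can approximate $V$ in $L^{5/2}+L^\infty$, and $w$ in $L^{3/2}+L^\infty$, by functions in $C_c^\infty$. By Corollary \ref{cor:rel}, the near-minimizers of all the problems involved have uniformly bounded kinetic energy, and the energies change by an arbitrarily small amount, uniformly in $N$. So we assume $V,w\in C_c^\infty$.

Lemma \ref{lem:hartree} with $K=T+V$ gives density matrices $\gamma_N$ with
\[
t_N+\cU(\rho_N)\le E(N,\beta_N)/N+o(1).
\]
Here $t_N=\tr(T\gamma_N)/N$ is bounded, and $\rho_N$ is the spin sum of $\rho_{\gamma_N}/N'$. We must show that $\liminf(t_N+\cU(\rho_N))\ge E^\star$.

In (IV), let $\Gamma$ be given by Lemma \ref{lem:onebody}(2). Its mass $m_N$ tends to one, and so does $\alpha=m_NhN/B$. The family $\alpha m_N^{-1}\Gamma_{\sqrt\alpha u}$ belongs to $\cS$. Since $V$ and $w$ are continuous and compactly supported, its energy is at most $t_N+\cU(\rho_N)+o(1)$.

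In (I)--(III), fix $g$ as in \eqref{IMS}, supported in $|x|\le\delta$, and let $\tilde\rho=g^2*\rho_N$. Then $\tilde\rho\le\|g\|_\infty^2$, the function $\tilde\rho$ vanishes at infinity, and $|\cU(\tilde\rho)-\cU(\rho_N)|\le C\delta$. Put $\bar P_\beta=\sum_sP_\beta(\cdot,s)$. Its derivative increases continuously and strictly from $0$ to $\infty$, so we may define $\nu(x)$ by $\bar P_\beta'(\nu(x))=\tilde\rho(x)$. Then $\nu\le\nu_0$, with $\nu_0$ independent of $N$. The configuration $\rho_\omega(x,s)=P'_\beta(\nu(x),s)$ has spin sum $\tilde\rho$, and
\[
\cT(\omega)=\int\big(\nu\tilde\rho-\bar P_\beta(\nu)\big).
\]
Let $\eps>0$. By uniform convergence and strict monotonicity, $\bar P_{\beta_N}((v-\eps)_+)\le\bar P_\beta(v)$ for $0\le v\le\nu_0$ and large $N$. Lemma \ref{lem:onebody}(1), applied to $(\nu-\eps)_+$, therefore gives $t_N\ge\cT(\omega)-\eps-o(1)$. Hence $\liminf(t_N+\cU(\rho_N))\ge E^\star-\eps-C\delta$. Let $\eps,\delta\to0$.
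\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decay}(2)]
After the scaling $z\mapsto\hbar^2z$, the operator $\hbar^2H_{N,\beta_N}$ has kinetic energy $\hbar^2T^\perp-\partial_z^2$ and potentials $V^\hbar$ and $w^\hbar$, where $W^\hbar(u,z)=\hbar^2W(u,\hbar^2z)$. For $f\in H^1(\R)$ we have $\big||f(z)|^2-|f(0)|^2\big|\le2\min(1,|z|^{1/2})\|f\|_{H^1}^2$. So for $W=V$ or $W=w$,
\[
\Big|\int W^\hbar(u,z)|f|^2dz-\bar W(u)|f(0)|^2\Big|\le2\|f\|_{H^1}^2\int|W(u,z)|\min\Big(1,\frac{|z|^{1/2}}\hbar\Big)dz .
\]
The last integral tends to zero uniformly in $u$, because the functions $W(u,\cdot)$ form a relatively compact subset of $L^1(\R)$. In the same way, $\bar W(u)\delta(z)$ is approximated by a function $\tilde W=v(u)\eta(z)$ in $C_c^\infty(\R^3)$, where $v$ is uniformly close to $\bar W$ and $\eta$ is a narrow even mollifier. We take $\tilde w$ even.

Given $\eps>0$, for large $N$ the forms $W^\hbar$, $\bar W\delta$ and $\tilde W$ thus differ by at most $\eps(1-\partial_z^2)$. For the pair potential we apply this in the variable $z_1$, with the other variables fixed. The bound $\|f\|_\infty^2\le\|f\|_2\|f'\|_2$ shows that near-minimizers have uniformly bounded kinetic energy. It therefore suffices to prove that, for the fixed potentials $\tilde V$ and $\tilde w$, the energy per particle converges to
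\[
\inf_{\|\psi\|_2=1}\Big\{\int|\partial_z\psi|^2+\tilde{\cU}(|\psi|^2)\Big\},
\]
where $\tilde{\cU}$ is built from $\tilde V$ and $\tilde w$.

For the lower bound, drop $T^\perp$ and apply Lemma \ref{lem:hartree} with $K=-\partial_z^2+\tilde V$. Let $\psi$ be the square root of the spin sum of $\rho_\gamma/N'$. The Cauchy--Schwarz inequality gives $\int|\partial_z\psi|^2\le\tr(-\partial_z^2\gamma)/N'$, which proves the lower bound.

For the upper bound we may take $\psi\in C_c^\infty(\R^3)$. The family $\Gamma_u=\proj{\psi(u,\cdot)}$ is bounded by $B/(2\pi N)$ for large $N$. Apply Lemma \ref{lem:quant} with $r=1$. The transverse energy per particle is now $O(\hbar^4e^{-B/8})$, which tends to zero. Lieb's variational principle, used as in the proof of Proposition \ref{prop:upper}, completes the proof.
\end{proof}

\end{document}
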